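\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On $l^p\to l^q$ norms of weighted mean matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A30; Secondary 26D15}
\keywords{Bliss's inequality, Carleman's inequality, Hardy's inequality, weighted mean matrices}

\begin{abstract}
We show that the Hardy--Littlewood inequality for series, which extends Hardy's inequality to exponents $1<p<q$, has the same best constant as Bliss's integral inequality if and only if $q\le 2p$. We also prove a sharp $l^p\to l^q$ version of Cartlidge's theorem on weighted mean matrices. As applications, we find the best constants in a Carleman-type inequality and in an eigenvalue bound for discrete Schr\"odinger operators.
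\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

In this paper $p$ and $q$ are real numbers with $1<p<q$, and we write
\[
p'=\frac{p}{p-1},\qquad r=\frac qp-1,\qquad m=1+\frac1r,
\]
so that $q/p'=q-r-1=(p-1)(1+r)$. The norm of a complex sequence ${\bf a}=(a_n)_{n\ge1}$ in $l^p$ is denoted by $\|{\bf a}\|_p$. Given positive numbers $\lambda_n$, the associated weighted mean matrix sends ${\bf a}$ to the sequence
\begin{equation}
\label{mean}
A_n=\frac1{\Lambda_n}\sum_{k=1}^n\lambda_ka_k,\qquad \Lambda_n=\sum_{k=1}^n\lambda_k .
\end{equation}
For $\lambda_n=1$ this is the Ces\`aro matrix, whose norm on $l^p$ is $p'$ by Hardy's inequality \cite[Theorem 326]{HLP}. For other weights the basic result is due to Cartlidge \cite{Car}.

\begin{theorem}
\label{thmC}
Let $0<L<p$ and suppose that
\begin{equation}
\label{cart}
\frac{\Lambda_{n+1}}{\lambda_{n+1}}-\frac{\Lambda_n}{\lambda_n}\le L,\qquad n\ge1.
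\end{equation}
Then $\sum_{n\ge1}|A_n|^p\le (p/(p-L))^p\|{\bf a}\|_p^p$ for all ${\bf a}\in l^p$.
\end{theorem}

Gao \cite{G1} weakened condition \eqref{cart} by the method of Kaluza and Szeg\"o \cite{KS}, and used this to settle a conjecture of Bennett \cite{Be} on the weighted Carleman inequality. See \cite{G2}, \cite{GZ} for later work in this direction.

Much less is known about best constants when the exponents on the two sides differ, even for the Ces\`aro matrix. The inequality in question goes back to Hardy and Littlewood \cite{HL1}, \cite{HL2}:
\begin{equation}
\label{HL}
\sum_{n=1}^\infty n^{r}\Big|\frac1n\sum_{k=1}^na_k\Big|^q\le C_{p,q}\Big(\sum_{n=1}^\infty|a_n|^p\Big)^{q/p}.
\end{equation}
Here $r$ is the largest power of $n$ that is allowed, and $C_{p,q}$ denotes the best constant. The best constant in the integral version
\begin{equation}
\label{bliss}
\int_0^\infty x^{r}\Big|\frac1x\int_0^xf(t)\,dt\Big|^qdx\le K_{p,q}\Big(\int_0^\infty|f(x)|^pdx\Big)^{q/p}
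\end{equation}
was conjectured in \cite{HL2} and established by Bliss \cite{Bl} in 1930. It is
\begin{equation}
\label{K}
K=K_{p,q}=\frac1{q-r-1}\Big(\frac{r\,\Gamma(q/r)}{\Gamma(1/r)\Gamma((q-1)/r)}\Big)^r .
\end{equation}

As far as we know, $C_{p,q}$ has not been determined for any pair $p<q$. The existing discrete forms of \eqref{bliss} come from applying it to step functions, and they keep the constant $K$ by lowering the weight $n^r$. In the work of Bennett \cite{B3} (see also \cite[Section 3]{G2}) the weight becomes $\int_{n-1}^nt^rdt$, and in that of Liao \cite{Li} it becomes $n^q\int_n^{n+1}t^{r-q}dt$. Liao's inequality yields the best universal factor in the Muckenhoupt-type estimate for two-weight Hardy inequalities (see \cite{LM}, \cite{Ka} for general measures), but it does not give the norm for the weight $n^r$. Bennett's inequality shows that $C_{p,q}\le(q/p)K$, and it is easy to see that $C_{p,q}\ge K$.

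Our main result decides exactly when the series and the integral have the same constant.

\begin{theorem}
\label{thm1}
Let $1<p<q<\infty$.
\begin{enumerate}
\item[(i)] If $q\le2p$, then $C_{p,q}=K_{p,q}$, and inequality \eqref{HL} is strict for every non-zero ${\bf a}\in l^p$.
\item[(ii)] If $q>2p$, then $C_{p,q}>K_{p,q}$, and equality holds in \eqref{HL} for some non-zero ${\bf a}\in l^p$.
\end{enumerate}
\end{theorem}

At the threshold $q=2p$ the sharp inequality reads
\begin{equation}
\label{end}
\sum_{n=1}^\infty n\Big|\frac{a_1+\cdots+a_n}{n}\Big|^{2p}\le\frac{2p-1}{2p-2}\Big(\sum_{n=1}^\infty|a_n|^p\Big)^2 .
\end{equation}
For general weighted mean matrices we shall prove the following

\begin{theorem}
\label{thm2}
Let $1\le L<p$ and suppose that \eqref{cart} holds. If $r\le L(p-1)/(p-L)$, in particular if $q\le2p$, then for all ${\bf a}\in l^p$,
\begin{equation}
\label{wm}
\sum_{n=1}^\infty\Big(\frac{\Lambda_n}{\lambda_n}\Big)^r|A_n|^q\le\Big(\frac{p-1}{p-L}\Big)^{q-r}K_{p,q}\,\|{\bf a}\|_p^q .
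\end{equation}
The constant is best possible whenever $\Lambda_n/(n\lambda_n)\to L$.
\end{theorem}

Since $K_{p,q}\to(p')^p$ as $q\to p^+$, the case $L\ge1$ of Theorem \ref{thmC} is a limiting case of Theorem \ref{thm2}. The assumption $L\ge1$ is necessary: we show in Section \ref{sec5} that for every $0<L<1$ and every $q>p$, inequality \eqref{wm} fails for some weights satisfying \eqref{cart}. The range of $q$ is optimal for $L=1$ by Theorem \ref{thm1}. We do not know the optimal range for $L>1$, nor a closed formula for $C_{p,q}$ when $q>2p$.

When the two exponents agree, the method of Kaluza and Szeg\"o asks for one auxiliary sequence satisfying the Lagrange equations of the problem with inequalities in place of equalities (see \cite[Section 3]{G1}). For $p<q$ we use a one-parameter family of auxiliary sequences instead. Each of them satisfies the Lagrange equations with a multiplier depending on $n$, and we show in Section \ref{sec3} that the norm can be computed exactly if these multipliers decrease with $n$. Section \ref{sec2} collects what we need about the integral case. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec4} and \ref{sec5}. In Section \ref{sec6} we apply them to power weights, to Carleman's inequality and to discrete Schr\"odinger operators.

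\section{Bliss's Inequality and Its Discrete Analogues}
\label{sec2}

In terms of $u(t)=\int_0^tf$, inequality \eqref{bliss} says that
\[
\int_0^\infty t^{r-q}|u|^qdt\le K\Big(\int_0^\infty|u'|^pdt\Big)^{1+r}.
\]
Bliss \cite{Bl} showed that equality holds for the bounded, increasing, strictly concave functions
\[
U_\eps(t)=t(1+\eps t^r)^{-1/r},\qquad \eps>0 .
\]
Direct differentiation gives
\begin{equation}
\label{ode}
U_\eps'(t)=(1+\eps t^r)^{-m},\qquad -\frac{d}{dt}\big(U_\eps'(t)\big)^{p-1}=\frac{q\eps}{p'}\,t^{r-q}U_\eps(t)^{q-1}.
\end{equation}
Let $I=\int_0^\infty t^r(1+t^r)^{-q/r}dt$. Taking $\eps=1$ in the second identity, multiplying by $U_1$ and integrating, we find $\int_0^\infty(U_1')^p=qI/p'$. Hence
\begin{equation}
\label{KI}
K^{-1/r}=(q/p')^m I .
\end{equation}

We also need the version of \eqref{bliss} with a power weight. For $0<L<p$ we set, here and in the rest of the paper,
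\[
\alpha=\frac1L,\qquad \gamma=\frac{\alpha p-1}{p-1}=\frac{p-L}{L(p-1)},\qquad Hf(y)=\frac{\alpha}{y^\alpha}\int_0^yx^{\alpha-1}f(x)\,dx .
\]
Note that $0<\gamma\le\alpha\le1$ when $L\ge1$, and that the condition on $r$ in Theorem \ref{thm2} is $\gamma r\le1$. If $t=y^\gamma$ and $u(t)=\int_0^yx^{\alpha-1}f(x)dx$, then
\begin{equation}
\label{change}
\int_0^\infty|u'|^pdt=\gamma^{1-p}\int_0^\infty|f|^pdx,\qquad y^r|Hf(y)|^q=\alpha^qy^{\gamma-1}t^{r-q}|u(t)|^q .
\end{equation}
Thus \eqref{bliss} is equivalent to
\begin{equation}
\label{blissL}
\int_0^\infty y^r|Hf(y)|^qdy\le K_*\|f\|_p^q,\qquad K_*=\alpha^q\gamma^{r-q}K=L^{-r}\Big(\frac{p-1}{p-L}\Big)^{q-r}K,
\end{equation}
with equality for $f_*(x)=x^{\gamma-\alpha}(1+x^{\gamma r})^{-m}$. The usual scaling argument shows that a discrete inequality cannot have a smaller constant.

\begin{lemma}
\label{lemlow}
Suppose that $\Lambda_n/(n\lambda_n)\to L\in(0,p)$, that $\nu_n\ge0$ and that $\nu_n/n^r\to1$. If $\sum_n\nu_n|A_n|^q\le C\|{\bf a}\|_p^q$ for all ${\bf a}\in l^p$, then $C\ge K_*$.
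\end{lemma}

\begin{proof}
Let $f\ge0$ be continuous with compact support in $(0,\infty)$, put $a_k=f(\delta k)$ and let $\delta\to0^+$. From $\Lambda_k/\Lambda_n=\prod_{k<j\le n}(1-\lambda_j/\Lambda_j)$ we get $\lambda_k/\Lambda_n=(1+o(1))\alpha k^{\alpha-1}n^{-\alpha}$, uniformly for $\delta k\le\delta n$ in a compact subset of $(0,\infty)$. So $A_n\to Hf(y)$ when $\delta n\to y>0$, and Fatou's lemma gives
\[
\liminf_{\delta\to0^+}\delta^{1+r}\sum_n\nu_nA_n^q\ge\int_0^\infty y^r(Hf)^qdy .
\]
As $\delta\sum_ka_k^p\to\|f\|_p^p$, the last integral is at most $C\|f\|_p^q$. Now let $f\to f_*$ in $L^p$.
\end{proof}

In the opposite direction, apply \eqref{bliss} to the function equal to $|a_n|$ on $(n-1,n]$, as in \cite{Li}. Since $\int_n^{n+1}t^{r-q}dt\ge(n+1)^{r-q}$, we obtain for every $N\ge1$,
\begin{equation}
\label{tail}
\sum_{n\ge N}n^{r-q}\Big|\sum_{k=1}^na_k\Big|^q\le\Big(1+\frac1N\Big)^{q-r}K\|{\bf a}\|_p^q .
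\end{equation}
In particular $C_{p,q}$ is finite.

Finally we record two estimates for Riemann sums. Let $W$ be integrable and smooth on $(0,\infty)$, with $W'\in L^1$ and $W(0^+)=W(\infty)=0$. Let $B_1,B_2$ be the Bernoulli polynomials and let $\{\cdot\}$ denote the fractional part. Euler's summation formula gives
\begin{equation}
\label{EM1}
\delta\sum_{n\ge1}W(\delta n)-\int_0^\infty W=\delta\int_0^\infty B_1(\{t/\delta\})W'(t)\,dt=o(\delta),\qquad\delta\to0^+ .
\end{equation}
If moreover $W''\in L^1$ and $W'(0^+)=W'(\infty)=0$, then
\begin{equation}
\label{EM2}
\delta\sum_{n\ge1}W(\delta n)-\int_0^\infty W=-\frac{\delta^2}2\int_0^\infty B_2(\{t/\delta\})W''(t)\,dt=o(\delta^2).
\end{equation}
In both cases the last step is the Riemann--Lebesgue lemma for a bounded periodic function of mean zero.

\section{Carleman's approach and a family of auxiliary sequences}
\label{sec3}

In this section we treat a general two-weight inequality. Let $w_n>0$, let $0=t_0<t_1<t_2<\cdots$ tend to infinity, and put $h_n=t_n-t_{n-1}$. Let $C\in(0,\infty]$ be the best constant in
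\begin{equation}
\label{gen}
\sum_{n=1}^\infty w_n|u_n|^q\le C\Big(\sum_{n=1}^\infty h_n|b_n|^p\Big)^{1+r},\qquad u_n=\sum_{k=1}^nh_kb_k .
\end{equation}
Our auxiliary sequences are the values of Bliss's functions at the points $t_n$. (For $t_n=n$ they serve in \cite{Li} as test sequences for a lower bound.) We set
\begin{equation}
\label{mu}
u_n^\eps=U_\eps(t_n),\qquad b_n^\eps=\frac{u_n^\eps-u_{n-1}^\eps}{h_n},\qquad
\mu_n(\eps)=\frac{(b_n^\eps)^{p-1}-(b_{n+1}^\eps)^{p-1}}{w_n(u_n^\eps)^{q-1}} .
\end{equation}
The numbers $\mu_n(\eps)$ are positive because $U_\eps$ is increasing and strictly concave. They would be independent of $n$ if $(b_n^\eps)$ were an extremal sequence for \eqref{gen}.

\begin{theorem}
\label{thm3}
Suppose that $\mu_n(\eps)\ge\mu_{n+1}(\eps)$ for all $n\ge1$ and $\eps>0$. Then
\[
\Phi(\eps)=\sum_{n=1}^\infty\mu_n(\eps)^mw_n(u_n^\eps)^q
\]
is finite and non-decreasing in $\eps$, and
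\[
C^{-1/r}=\lim_{\eps\to0^+}\Phi(\eps).
\]
If in addition $\mu_1(\eps)>\mu_2(\eps)$ for all $\eps>0$, then $\Phi$ is strictly increasing.
\end{theorem}

The proof combines two known ideas. We first pass from sequences to the potentials they generate, in the spirit of \cite{GMGT}. The resulting functional has the order structure familiar from the theory of twist maps \cite{Ba}, and this lets us compare with the auxiliary family by a sliding argument (compare \cite{BN}).

Given $b_1>0$ and $b_n\ge0$ for $n\ge2$, define
\begin{equation}
\label{Z}
Z_n=(b_{n+1}/u_n)^{p-1},\qquad n\ge1 .
\end{equation}
For $n\ge2$ and $z\ge0$ let
\[
\varphi_n(z)=z\big(1+h_nz^{1/(p-1)}\big)^{1-p},\qquad\text{so that}\qquad\varphi_n'(z)=\big(1+h_nz^{1/(p-1)}\big)^{-p}>0 .
\]
For any non-negative sequence $Z=(Z_n)_{n\ge1}$ put
\[
V_1(Z)=h_1^{1-p}-Z_1,\qquad V_n(Z)=\varphi_n(Z_{n-1})-Z_n\quad(n\ge2).
\]
If $Z$ is given by \eqref{Z}, then $u_{n+1}/u_n=1+h_{n+1}Z_n^{1/(p-1)}$, and therefore
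\begin{equation}
\label{V}
V_n(Z)=\frac{b_n^{p-1}-b_{n+1}^{p-1}}{u_n^{p-1}},\qquad\varphi_{n+1}'(Z_n)=\Big(\frac{u_n}{u_{n+1}}\Big)^p .
\end{equation}
With $V^+=\max(V,0)$ we define
\[
J_M(Z)=\sum_{n=1}^Mw_n\Big(\frac{V_n(Z)^+}{w_n}\Big)^m,\qquad J(Z)=\lim_{M\to\infty}J_M(Z).
\]
Since $m>1$, $J_M$ is a $C^1$ function of $Z_1,\dots,Z_M$, and
\begin{equation}
\label{dJ}
\frac1m\frac{\partial J_M}{\partial Z_n}=\Big(\frac{V_{n+1}^+}{w_{n+1}}\Big)^{1/r}\varphi_{n+1}'(Z_n)-\Big(\frac{V_n^+}{w_n}\Big)^{1/r},
\end{equation}
where the first term on the right is absent when $n=M$.

Let $Z^\eps$ be the sequence \eqref{Z} formed from $(b_n^\eps)$. As
\[
\frac{u_{n+1}^\eps}{u_n^\eps}=\frac{t_{n+1}}{t_n}\Big(\frac{1+\eps t_n^r}{1+\eps t_{n+1}^r}\Big)^{1/r},
\]
we have
\begin{equation}
\label{leaves}
\frac{dZ_n^\eps}{d\eps}<0,\qquad\lim_{\eps\to0^+}Z_n^\eps=t_n^{1-p},\qquad\lim_{\eps\to\infty}Z_n^\eps=0 .
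\end{equation}
By \eqref{mu} and \eqref{V}, $V_n(Z^\eps)/w_n=\mu_n(\eps)(u_n^\eps)^{pr}$. Since $prm=q$, this gives $J(Z^\eps)=\Phi(\eps)$. It also turns \eqref{dJ} into
\begin{equation}
\label{sign}
\frac{\partial J_M}{\partial Z_n}(Z^\eps)=m(u_n^\eps)^p\big(\mu_{n+1}(\eps)^{1/r}-\mu_n(\eps)^{1/r}\big),\qquad n<M.
\end{equation}
Under the hypothesis of Theorem \ref{thm3} these derivatives are non-positive, and so is the one with $n=M$.

\begin{lemma}
\label{lemslide}
Assume the hypothesis of Theorem \ref{thm3}. If $\eps_0>0$ and $0\le Z_n\le Z_n^{\eps_0}$ for all $n$, then $J(Z)\ge\Phi(\eps_0)$.
\end{lemma}

\begin{proof}
Fix $M$ and let $Y_n^\eps=\max(Z_n,Z_n^\eps)$. By \eqref{leaves}, for each $n$ there is at most one $\eps$ with $Z_n^\eps=Z_n$. So $J_M(Y^\eps)$ is continuous in $\eps$, and outside a finite set of $\eps$,
\[
\frac{d}{d\eps}J_M(Y^\eps)=\sum_{n\le M,\ Z_n^\eps>Z_n}\frac{\partial J_M}{\partial Z_n}(Y^\eps)\,\frac{dZ_n^\eps}{d\eps}.
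\]
For an index $n$ in this sum we have $Y_n^\eps=Z_n^\eps$, while $Y_k^\eps\ge Z_k^\eps$ for all $k$. It follows that
\[
V_n(Y^\eps)\ge V_n(Z^\eps),\qquad V_{n+1}(Y^\eps)\le V_{n+1}(Z^\eps).
\]
By \eqref{dJ},
\[
\frac{\partial J_M}{\partial Z_n}(Y^\eps)\le\frac{\partial J_M}{\partial Z_n}(Z^\eps)\le0 .
\]
Hence $J_M(Y^\eps)$ is non-decreasing in $\eps$. Now $Y^{\eps_0}=Z^{\eps_0}$, and $Y_n^\eps\to Z_n$ as $\eps\to\infty$. Thus $J_M(Z^{\eps_0})\le J_M(Z)$, and we let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Lemma \ref{lemslide} with $Z=0$ shows that $\Phi$ is finite, and with $Z=Z^\eps$, $\eps>\eps_0$, it shows that $\Phi$ is non-decreasing. Moreover, the chain rule expresses $\frac{d}{d\eps}J_M(Z^\eps)$ as a sum of non-negative terms. If $\mu_1>\mu_2$, then by \eqref{leaves} and \eqref{sign} the first of them is positive and independent of $M\ge2$. So $\Phi$ is strictly increasing in that case.

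As in Carleman's approach (see \cite[Section 3]{G1}), let $C_N$ be the maximum of $\sum_{n\le N}w_n|u_n|^q$ subject to $\sum_{n\le N}h_n|b_n|^p=1$. Then $C_N\to C$. The maximum is attained at a point with all $b_n\ge0$, where the Lagrange equations read
\begin{equation}
\label{lag}
C_Nb_n^{p-1}=\sum_{k=n}^Nw_ku_k^{q-1},\qquad1\le n\le N.
\end{equation}
(The multiplier is identified by multiplying by $h_nb_n$ and summing.) Since $u_N>0$, all $b_n$ and $u_n$ are positive, and then $b_1>\cdots>b_N$. Put $b_n=0$ for $n>N$ and define $Z$ by \eqref{Z}. From $u_n>t_nb_{n+1}$ we get $Z_n<t_n^{1-p}$ for all $n$, and $Z_n=0$ for $n\ge N$. By \eqref{leaves}, Lemma \ref{lemslide} applies to $Z$ for all small $\eps_0$. By \eqref{V} and \eqref{lag}, $V_n(Z)=w_nu_n^{pr}/C_N$ for $n\le N$ and $V_n(Z)=0$ for $n>N$. Therefore
\[
C_N^{-1/r}=C_N^{-m}\sum_{n=1}^Nw_nu_n^q=J(Z)\ge\Phi(0^+),
\]
and so $C^{-1/r}\ge\Phi(0^+)$.

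For the reverse inequality we may assume that $C<\infty$. The sum $E=\sum_nh_n(b_n^\eps)^p$ is at most $\int_0^\infty(U_\eps')^p<\infty$ by Jensen's inequality. As $u_n^\eps$ is bounded and $b_n^\eps\to0$, partial summation and H\"older's inequality give
\[
E=\sum_n\mu_n(\eps)w_n(u_n^\eps)^q\le\Phi(\eps)^{1/m}\Big(\sum_nw_n(u_n^\eps)^q\Big)^{1/(1+r)}\le\Phi(\eps)^{1/m}C^{1/(1+r)}E .
\]
Hence $\Phi(\eps)\ge C^{-1/r}$ for every $\eps>0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
\label{sec4}

We first prove a more general inequality, which is needed again in Section \ref{sec5}. It says that the integral on the left of \eqref{blissL} may be replaced by a sum without changing the constant.

\begin{theorem}
\label{thm4}
Let $1\le L<p$, $\gamma r\le1$ and $\eta\ge0$. Then for all $f\in L^p(0,\infty)$,
\[
\sum_{n=1}^\infty(\eta+n)^r|Hf(\eta+n)|^q\le K_*\|f\|_p^q .
\]
\end{theorem}

The hypothesis of Theorem \ref{thm3} will be supplied by the next lemma. This is the only place where the upper bound on $r$ is used.

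\begin{lemma}
\label{lemkey}
Let $0<\gamma\le1$, $0<\kappa\le1$ and $\eps>0$. Let $F(y)=(1+\eps y^\kappa)^{-m}$, and for $x\ge1/2$ let $\overline F(x)$ be the mean of $F$ over $[x-\frac12,x+\frac12]$ with respect to the measure $z^{\gamma-1}dz$. Then
\[
R(y)=\frac{\overline F(y-\frac12)^{p-1}-\overline F(y+\frac12)^{p-1}}{-(F^{p-1})'(y)}
\]
is strictly decreasing on $[1,\infty)$ and tends to $1$ as $y\to\infty$.
\end{lemma}

\begin{proof}
Put $\psi=-\log F$, $g=\psi'$ and $\chi=-g'/g$. Explicitly,
\[
g(y)=\frac{m\kappa}{y+y^{1-\kappa}/\eps},\qquad\chi(y)=\frac{1-\kappa}y+\frac{g(y)}m .
\]
As $\kappa\le1$, both $g$ and $\chi$ are positive and strictly decreasing. Since $g''=g(\chi^2-\chi')>0$, the function $g$ is convex, and hence so is $\chi$. Also $y\chi(y)=1-\kappa/(1+\eps y^\kappa)$ is increasing. Together with the monotonicity of $\chi$, this gives
\begin{equation}
\label{double}
\chi(y)\le2\chi(z),\qquad0<z\le2y .
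\end{equation}

For $x>1/2$ and $0\le\tau\le1$ let
\[
z=z(x,\tau)=\big((1-\tau)(x-\tfrac12)^\gamma+\tau(x+\tfrac12)^\gamma\big)^{1/\gamma},
\]
so that $\overline F(x)=\int_0^1F(z)\,d\tau$. A power mean of order $\gamma\le1$ is a concave function of its arguments, so $z_{xx}\le0$. The function $z-x$ is concave and bounded on $x>1/2$, hence non-decreasing, so $z_x\ge1$. For a function $X$ of $\tau$ write
\[
\langle X\rangle=\frac1{\overline F(x)}\int_0^1XF(z)\,d\tau .
\]
Under this probability measure, $z$ has a density on $[x-\frac12,x+\frac12]$ proportional to the decreasing function $z^{\gamma-1}F(z)$. Thus $\langle z\rangle\le x$, and Jensen's inequality yields
\begin{equation}
\label{jensen}
\langle g(z)\rangle\ge g(x),\qquad\langle\chi(z)\rangle\ge\chi(x).
\end{equation}
Let $\Psi=-\log\overline F$. Differentiating under the integral sign, we get
\begin{align}
\Psi'(x)&=\langle g(z)z_x\rangle\ge g(x),\label{P1}\\
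\Psi''(x)&=\langle g'(z)z_x^2+g(z)z_{xx}\rangle-\langle g(z)^2z_x^2\rangle+\langle g(z)z_x\rangle^2\le-\langle g(z)\chi(z)z_x^2\rangle .\label{P2}
\end{align}

Now define
\[
D(y)=\Psi(y+\tfrac12)-\Psi(y-\tfrac12)>0,\qquad S(y)=\psi(y)-\frac{\Psi(y-\frac12)+\Psi(y+\frac12)}2 .
\]
Then
\begin{equation}
\label{factor}
R=e^{(p-1)S}\cdot\frac Dg\cdot\frac{\sinh((p-1)D/2)}{(p-1)D/2}.
\end{equation}
We show that each of the three factors is non-increasing for $y>1$, the last one strictly. For the first factor, \eqref{P1} and the convexity of $g$ give
\[
S'(y)\le g(y)-\frac{g(y-\frac12)+g(y+\frac12)}2\le0 .
\]
Next let $|x-y|\le\frac12$. Then $z\le y+1\le2y$, so by \eqref{double} the function $v\mapsto\chi(y)v-\chi(z)v^2$ decreases for $v\ge1$. Using \eqref{P1}, \eqref{P2} and $z_x\ge1$, we obtain
\begin{align*}
\Psi''(x)+\chi(y)\Psi'(x)&\le\big\langle g(z)\big(\chi(y)z_x-\chi(z)z_x^2\big)\big\rangle\le\big\langle g(z)\big(\chi(y)-\chi(z)\big)\big\rangle\\
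&\le g(y)\big\langle\chi(y)-\chi(z)\big\rangle\le g(y)\big(\chi(y)-\chi(x)\big).
\end{align*}
The third inequality holds because $g$ and $\chi$ both decrease, and the fourth is \eqref{jensen}. Integrating over $y-\frac12\le x\le y+\frac12$ and using the convexity of $\chi$, we conclude that
\[
D'(y)+\chi(y)D(y)\le0 .
\]
Hence $(D/g)'=(D'+\chi D)/g\le0$, and also $D'<0$. Since $\sinh(v)/v$ is strictly increasing for $v>0$, this deals with the other two factors. By continuity, $R$ is strictly decreasing on $[1,\infty)$.

Finally let $y\to\infty$. Then $g(y)\to0$, so $S\to0$ and $D\to0$. Also $g(z)/g(y)\to1$ and $z_x\to1$, uniformly in $\tau$ and in $|x-y|\le\frac12$, so $D/g\to1$ by \eqref{P1}. Thus $R\to1$ by \eqref{factor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
For $n\ge1$ put
\[
y_n=\eta+n,\qquad t_n=y_n^\gamma,\qquad w_n=\gamma y_n^{\gamma-1}t_n^{r-q},
\]
and let $t_0=0$. With $u$ as in \eqref{change}, let $b_n$ be the mean of $u'$ over $[t_{n-1},t_n]$. Then $u_n=u(t_n)$, and $\sum_nh_n|b_n|^p\le\int_0^\infty|u'|^p$ by Jensen's inequality. By \eqref{change} it suffices to show that $C\le K$ in \eqref{gen}.

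We apply Lemma \ref{lemkey} with $\kappa=\gamma r$, so that $F(y)=U_\eps'(y^\gamma)$. For $n\ge2$ we have $b_n^\eps=\overline F(y_n-\frac12)$. For $n=1$ we have $b_1^\eps\ge\overline F(y_1-\frac12)$, as these are the means of the decreasing function $U_\eps'$ over $[0,t_1]$ and $[\eta^\gamma,t_1]$ respectively. By \eqref{ode}, $-(F^{p-1})'(y_n)=(q\eps/p')w_n(u_n^\eps)^{q-1}$. Hence
\[
\mu_1(\eps)\ge\frac{q\eps}{p'}R(y_1),\qquad\mu_n(\eps)=\frac{q\eps}{p'}R(y_n)\quad(n\ge2).
\]
So $\mu_n(\eps)$ is strictly decreasing in $n$ and exceeds $q\eps/p'$. With $\delta=\eps^{1/\kappa}$ we deduce that
\[
\Phi(\eps)\ge\Big(\frac{q\eps}{p'}\Big)^m\sum_nw_n(u_n^\eps)^q=\Big(\frac q{p'}\Big)^m\delta\sum_n\gamma(\delta y_n)^{\gamma(1+r)-1}\big(1+(\delta y_n)^{\gamma r}\big)^{-q/r}.
\]
On the right we have $(q/p')^m$ times a Riemann sum for an integral which the substitution $t=y^\gamma$ turns into $I$. By Fatou's lemma and \eqref{KI}, $\Phi(0^+)\ge K^{-1/r}$. Theorem \ref{thm3} now gives $C\le K$.
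\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
Here $r\le1$. Theorem \ref{thm4} with $L=1$, $\eta=0$ and $f=a_n$ on $(n-1,n]$ gives $C_{p,q}\le K$, and Lemma \ref{lemlow} gives $C_{p,q}\ge K$. In this case $t_n=n$ and $w_n=n^{r-q}$, and by the last assertion of Theorem \ref{thm3},
\begin{equation}
\label{strict}
\Phi(\eps)>K^{-1/r},\qquad\eps>0 .
\end{equation}

Suppose that equality holds in \eqref{HL} for some ${\bf a}\ne0$. We may assume that $a_n\ge0$ and $\|{\bf a}\|_p=1$. With $u_n=a_1+\cdots+a_n$, the Lagrange equations are
\begin{equation}
\label{lag2}
Ka_n^{p-1}=\sum_{k\ge n}k^{r-q}u_k^{q-1},\qquad n\ge1 .
\end{equation}
As in the proof of Theorem \ref{thm3}, the $a_n$ are positive and strictly decreasing, and $Z_n=(a_{n+1}/u_n)^{p-1}$ satisfies $Z_n<n^{1-p}$ and $J(Z)=K^{-1/r}$. We shall find $\eps>0$ such that $Z_n\le Z_n^\eps$ for all $n$. Lemma \ref{lemslide} then contradicts \eqref{strict}.

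Let $\beta_n=\sup_{k\ge n}u_kk^{-1/p'}$. Since ${\bf a}\in l^p$, H\"older's inequality shows that $\beta_n\to0$. Put $\sigma=(q-1)/(p-1)>1$. By \eqref{lag2}, $Ka_{n+1}^{p-1}\le\beta_n^{q-1}\sum_{k>n}k^{-1-1/p'}$, so
\begin{equation}
\label{decay}
a_{n+1}\le c_1\beta_n^\sigma n^{-1/p}.
\end{equation}
Here and below $c_1,c_2,c_3$ are positive and independent of $n$. Summing, we get $u_k\le\beta_nn^{1/p'}+c_1p'\beta_n^\sigma k^{1/p'}$ for $k\ge n$, and hence
\[
\beta_{2n}\le2^{-1/p'}\beta_n\big(1+c_2\beta_n^{\sigma-1}\big).
\]
As $\beta_n\to0$, this shows that $\beta_{2^j}$ decays geometrically. Then $\prod_j(1+c_2\beta_{2^j}^{\sigma-1})$ converges, and the same inequality gives $\beta_n=O(n^{-1/p'})$. Returning to \eqref{decay}, we find $a_{n+1}/u_n\le c_3(n+1)^{-1-r}$. On the other hand,
\[
\frac{b_{n+1}^\eps}{u_n^\eps}\ge\frac{U_\eps'(n+1)}{U_\eps(n+1)}=\frac{(n+1)^{-1-r}}{(n+1)^{-r}+\eps}.
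\]
So $Z_n\le Z_n^\eps$ whenever $\eps$ and $(n+1)^{-r}$ are both at most $1/(2c_3)$. For the finitely many other $n$, the same holds for small $\eps$ by \eqref{leaves}, since $Z_n<n^{1-p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
Here $r>1$. Let $a_n$ be the mean of $U_1'$ over $[\delta(n-1),\delta n]$, so that $(a_1+\cdots+a_n)/n=U_1(\delta n)/(\delta n)$. Because $r>1$, the function $W(t)=t^r(1+t^r)^{-q/r}$ satisfies the conditions for \eqref{EM2}. Hence
\[
\delta^{1+r}\sum_nn^r\Big(\frac1n\sum_{k=1}^na_k\Big)^q=\delta\sum_nW(\delta n)=I+o(\delta^2).
\]
By Jensen's inequality, $\int_{\delta(n-1)}^{\delta n}(U_1')^p-\delta a_n^p\ge0$ for all $n$. On $[1,2]$ both $U_1'$ and $|U_1''|$ lie between positive constants. So by Taylor's formula this difference is at least a positive constant times $\delta^3$ whenever the interval lies in $[1,2]$. Thus for some $c>0$ and all small $\delta$,
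\[
\delta\sum_na_n^p\le\int_0^\infty(U_1')^p-c\delta^2 .
\]
Since $I=K(\int_0^\infty(U_1')^p)^{1+r}$, taking $\delta$ small gives $C_{p,q}>K$.

The existence of an extremal sequence now follows by the standard argument of Brezis and Lieb \cite{BL}. Their lemma says that if ${\bf x}^{(j)}$ is bounded in $l^s$ and converges coordinatewise to ${\bf x}$, then $\|{\bf x}^{(j)}\|_s^s-\|{\bf x}^{(j)}-{\bf x}\|_s^s\to\|{\bf x}\|_s^s$. Let $G({\bf a})$ denote the left-hand side of \eqref{HL}. Choose unit vectors ${\bf a}^{(j)}\in l^p$ with $G({\bf a}^{(j)})\to C_{p,q}$ which converge coordinatewise to some ${\bf a}$, and put $\rho=\|{\bf a}\|_p^p\le1$. Then
\[
\|{\bf a}^{(j)}-{\bf a}\|_p^p\to1-\rho,\qquad G({\bf a}^{(j)}-{\bf a})\to C_{p,q}-G({\bf a}).
\]
Each term of the series $G({\bf a}^{(j)}-{\bf a})$ tends to zero, so by \eqref{tail} the last limit is at most $K(1-\rho)^{1+r}$. Therefore
\[
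C_{p,q}\le G({\bf a})+K(1-\rho)^{1+r}\le C_{p,q}\,\rho+K(1-\rho).
\]
As $K<C_{p,q}$, this forces $\rho=1$ and $G({\bf a})=C_{p,q}$.
\end{proof}

We remark that $\zeta(q-r)\le C_{p,q}\le(2p-1)/(2p-2)$ for all $q>2p$. The lower bound comes from ${\bf a}=(1,0,0,\dots)$. The upper bound follows from \eqref{end} and the estimate $n|(a_1+\cdots+a_n)/n|^p\le\|{\bf a}\|_p^p$.

\section{Proof of Theorem \ref{thm2}}
\label{sec5}

We deduce Theorem \ref{thm2} from a stronger statement.

\begin{theorem}
\label{thm5}
Let $1\le L<p$ and $\gamma r\le1$. Put $\Lambda_0=0$ and suppose that the sequence $(\Lambda_n^L)_{n\ge0}$ is convex. Then for all ${\bf a}\in l^p$,
\begin{equation}
\label{conv}
\sum_{n=1}^\infty y_n^r|A_n|^q\le K_*\|{\bf a}\|_p^q,\qquad\text{where}\quad y_n=\frac{\Lambda_n^L}{\Lambda_n^L-\Lambda_{n-1}^L}.
\end{equation}
\end{theorem}

\begin{proof}
As $y_{n+1}-1=\Lambda_n^L/(\Lambda_{n+1}^L-\Lambda_n^L)$, the convexity assumption gives
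\begin{equation}
\label{adm}
y_1=1,\qquad1\le y_{n+1}\le y_n+1 .
\end{equation}
The means \eqref{mean} are determined by the $y_n$ through
\begin{equation}
\label{rec}
A_0=0,\qquad A_n=\theta_nA_{n-1}+(1-\theta_n)a_n,\qquad\theta_n=(1-1/y_n)^\alpha .
\end{equation}
We maximize over the weights and the sequence at the same time. Let $G_N$ be the maximum of $\sum_{n\le N}y_n^r|A_n|^q$, with $A_n$ defined by \eqref{rec}, over the compact set of all $y_1,\dots,y_N$ satisfying \eqref{adm} and all $a_1,\dots,a_N$ with $\sum_{n\le N}|a_n|^p=1$. Suppose that $G_N>K_*$ for some $N$, and take the least such $N$. Fix a maximizer with all $a_n\ge0$. The minimality of $N$ implies that $A_N>0$. The Lagrange equations for the $a_n$ are
\begin{equation}
\label{lag3}
G_Na_n^{p-1}=(1-\theta_n)P_n,\qquad1\le n\le N,
\end{equation}
where $P_N=y_N^rA_N^{q-1}$ and $P_n=y_n^rA_n^{q-1}+\theta_{n+1}P_{n+1}$ for $n<N$. Let $k\le N$ be the least positive integer such that $y_{n+1}=y_n+1$ for all $k\le n<N$. We distinguish two cases.

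Suppose first that $a_k<A_{k-1}$. Then $k\ge2$ and $y_k<y_{k-1}+1$. For $k\le n<N$, the concavity of $y^\alpha$ gives
\[
(1-\theta_n)\theta_{n+1}=\frac{y_n^\alpha-(y_n-1)^\alpha}{(y_n+1)^\alpha}\ge\frac{(y_n+1)^\alpha-y_n^\alpha}{(y_n+1)^\alpha}=1-\theta_{n+1}.
\]
So $a_k\ge a_{k+1}\ge\cdots\ge a_N$ by \eqref{lag3}, and induction in \eqref{rec} shows that $a_n\le A_{n-1}$ for $k\le n\le N$. Now add the same small positive number to each of $y_k,\dots,y_N$. Condition \eqref{adm} is preserved and $\theta_k,\dots,\theta_N$ increase. Since $a_n\le A_{n-1}$ for $n\ge k$, another induction in \eqref{rec} shows that no $A_n$ decreases. The term $y_N^rA_N^q$ increases strictly, which contradicts maximality.

Suppose next that $a_k\ge A_{k-1}$. By partial summation, \eqref{rec} and \eqref{lag3},
\[
\sum_{n=k}^Ny_n^rA_n^q=\sum_{n=k}^NP_n(A_n-\theta_nA_{n-1})+\theta_kP_kA_{k-1}=G_NE,
\]
where
\[
E=\sum_{n=k}^Na_n^p+\frac{\theta_k}{1-\theta_k}a_k^{p-1}A_{k-1}.
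\]
The sum on the left is positive and at most $G_N$, so $0<E\le1$. Put $\eta=y_k-1\ge0$ and define
\[
f(x)=\frac\gamma\alpha A_{k-1}\Big(\frac x\eta\Big)^{\gamma-\alpha}\quad(0<x\le\eta),\qquad f(x)=a_n\quad(y_n-1<x\le y_n,\ k\le n\le N),
\]
and $f(x)=0$ for $x>y_N$. Then $\alpha\int_0^\eta x^{\alpha-1}f(x)dx=\eta^\alpha A_{k-1}$, so \eqref{rec} gives $Hf(y_n)=A_n$ for $k\le n\le N$. Using $(\gamma-\alpha)p+1=\gamma$, $\gamma\le\alpha$ and the concavity of $y^\alpha$, we get
\[
\int_0^\eta f^p=\Big(\frac\gamma\alpha\Big)^{p-1}\frac\eta\alpha A_{k-1}^p\le\frac{\eta^\alpha}{(\eta+1)^\alpha-\eta^\alpha}A_{k-1}^p\le\frac{\theta_k}{1-\theta_k}a_k^{p-1}A_{k-1}.
\]
Hence $\|f\|_p^p\le E$. Theorem \ref{thm4} now yields $G_NE\le K_*E^{1+r}\le K_*E$, which contradicts $G_N>K_*$.

Thus $G_N\le K_*$ for all $N$, and \eqref{conv} follows.
\end{proof}

To derive Theorem \ref{thm2}, let
\[
X(y)=\frac1{1-(1-1/y)^\alpha},\qquad y\ge1,
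\]
so that $\Lambda_n/\lambda_n=X(y_n)$ with $y_n$ as in \eqref{conv}. Writing $1-1/y=e^{-2v}$ for $y>1$, we compute
\begin{equation}
\label{Xp}
X'(y)=L\Big(\frac{\alpha\sinh v}{\sinh\alpha v}\Big)^2 .
\end{equation}
Since $\alpha\le1$, we have $X'\ge L$. So \eqref{cart} implies
\[
X(y_{n+1})\le X(y_n)+L\le X(y_n+1).
\]
Thus $y_{n+1}\le y_n+1$, which means that $(\Lambda_n^L)_{n\ge0}$ is convex. Moreover $(1-1/y)^\alpha\le1-\alpha/y$, so $\Lambda_n/\lambda_n\le Ly_n$. Hence \eqref{conv} implies \eqref{wm}, whose constant is $L^rK_*$. The assertion on the best constant is Lemma \ref{lemlow} with $\nu_n=(\Lambda_n/(L\lambda_n))^r$. This proves Theorem \ref{thm2}.

We now show that the theorem fails for every $0<L<1$ and every $q>p$. In this case $\gamma>\alpha>1$. Take $\Lambda_n=n^\alpha$, so that $\Lambda_n/\lambda_n=X(n)$. By \eqref{Xp}, $X'\le L$. Hence \eqref{cart} holds, and $X(y)-Ly$ decreases to its limit $(1-L)/2>0$.

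Let $a_n$ and $\bar a_n$ be the means of $f_*(\delta x)$ over $[n-1,n]$ with respect to $x^{\alpha-1}dx$ and $dx$ respectively. Then $A_n=Hf_*(\delta n)$. The two normalized densities differ by $O(1/n)$, so
\[
|a_n-\bar a_n|=O\Big(\frac1n\int_{\delta(n-1)}^{\delta n}|f_*'|\Big).
\]
As $f_*'\in L^1$, dominated convergence gives $\sum_n|a_n-\bar a_n|\to0$ when $\delta\to0^+$. Since $f_*$ is bounded, Jensen's inequality yields $\delta\sum_na_n^p\le\|f_*\|_p^p+o(\delta)$. Next, \eqref{EM1} applies to $W(y)=y^r(Hf_*(y))^q$. Keeping the excess of $X(n)$ over $Ln$ only for $1\le\delta n\le2$, we find $c>0$ such that
\[
\delta^{1+r}\sum_n\Big(\frac{X(n)}L\Big)^rA_n^q\ge\delta\sum_nW(\delta n)+c\delta=K_*\|f_*\|_p^q+c\delta+o(\delta).
\]
So \eqref{wm} is false for small $\delta$.

\section{Applications of Theorems \ref{thm1} and \ref{thm2}}
\label{sec6}

We begin with the two families of power weights studied for $q=p$ in \cite{Be} and \cite{G1}. For the first family, the inequality below was proved in \cite[Section 3]{G2} with the smaller weight $\int_{n-1}^nt^rdt$ in place of $n^r$.

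\begin{cor}
\label{cor1}
Let $1/p<\alpha\le1$ and $r\le(p-1)/(\alpha p-1)$. If $\lambda_n=n^\alpha-(n-1)^\alpha$ or $\lambda_n=n^{\alpha-1}$, then for all ${\bf a}\in l^p$,
\[
\sum_{n=1}^\infty n^r|A_n|^q\le\alpha^q\Big(\frac{p-1}{\alpha p-1}\Big)^{q-r}K_{p,q}\,\|{\bf a}\|_p^q ,
\]
and the constant is best possible.
\end{cor}

\begin{proof}
For the first family this is Theorem \ref{thm5} with $y_n=n$. The weights $n^{\alpha-1}$ are non-increasing, so by rearrangement we may assume that ${\bf a}$ is non-negative and non-increasing. The ratio $n^{\alpha-1}/(n^\alpha-(n-1)^\alpha)$ is non-decreasing in $n$, because $1-(1-t)^\alpha$ is convex and vanishes at $t=0$. By Chebyshev's sum inequality, each mean $A_n$ for the second family is then at most the corresponding mean for the first. Sharpness follows from Lemma \ref{lemlow}.
\end{proof}

Next we let $p\to\infty$ with $r$ fixed. The following result becomes Carleman's inequality, with the constant $e$, as $r\to0^+$.

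\begin{theorem}
\label{thm6}
Let $r>0$. The best constant $E_r$ such that
\begin{equation}
\label{carl}
\sum_{n=1}^\infty n^r(a_1\cdots a_n)^{(1+r)/n}\le E_r\Big(\sum_{n=1}^\infty a_n\Big)^{1+r}
\end{equation}
for all non-negative $a_n$ is $E_r=r^{-1}\Gamma(1+1/r)^{-r}$ if $r\le1$, and $E_r=1$ if $r\ge1$. Moreover, if \eqref{cart} holds with $L\ge1$ and if $0<r\le L$, then
\begin{equation}
\label{wcarl}
\sum_{n=1}^\infty\Big(\frac{\Lambda_n}{\lambda_n}\Big)^r\Big(\prod_{k=1}^na_k^{\lambda_k/\Lambda_n}\Big)^{1+r}\le\frac{e^{(L-1)(1+r)}}{r\,\Gamma(1+1/r)^r}\Big(\sum_{n=1}^\infty a_n\Big)^{1+r}.
\end{equation}
\end{theorem}

\begin{proof}
If $r\le L$, then \eqref{wm} holds for all $p>L$ with $q=p(1+r)$. Apply it to $(a_n^{1/p})$, bound the arithmetic means from below by the geometric means, and let $p\to\infty$. By \eqref{K} and Stirling's formula, $K_{p,q}\to r^{-1}\Gamma(1+1/r)^{-r}$, and we obtain \eqref{wcarl}. The case $\lambda_n=1$, $L=1$ is \eqref{carl} for $r\le1$. For $a_n=\exp(-(\delta n)^r)$ and $\delta\to0^+$, Fatou's lemma gives
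\[
E_r\ge\int_0^\infty x^re^{-x^r}dx\,\Big(\int_0^\infty e^{-x^r}dx\Big)^{-1-r}=\frac1{r\,\Gamma(1+1/r)^r}.
\]
In particular $E_1=1$. Since $n(a_1\cdots a_n)^{1/n}\le\sum_ka_k$, it follows that $E_r\le1$ for $r\ge1$, and ${\bf a}=(1,0,0,\dots)$ shows that $E_r\ge1$.
\end{proof}

The case $r=1$ of \eqref{carl}, and hence the case $r\ge1$, also has an elementary proof: sum the inequalities $n(a_1\cdots a_n)^{2/n}\le\sum_{k=1}^na_ka_{n+1-k}$ over $n$. This shows that at the threshold $r=1$, equality holds for every summable positive geometric sequence.

Our last application concerns $p=2$. Glaser, Martin, Grosse and Thirring \cite{GMGT} proved that for $m>1$ and $V\ge0$, the operator $-d^2/dx^2-V$ on the half-line, with the Dirichlet condition at $0$, has at most $c_m\int_0^\infty x^{2m-1}V^mdx$ negative eigenvalues. The best constant is
\[
c_m=\frac{(m-1)^{m-1}\Gamma(2m)}{m^m\Gamma(m)^2}.
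\]
We can now say exactly when this bound carries over to sequences. For a bounded sequence $V_n\ge0$, let $\mathcal N(V)$ be the number of negative eigenvalues of the operator
\[
(u_n)\mapsto(2u_n-u_{n-1}-u_{n+1}-V_nu_n)_{n\ge1},\qquad u_0=0,
\]
on $l^2$.

\begin{theorem}
\label{thm7}
Let $m>1$. The inequality
\begin{equation}
\label{clr}
\mathcal N(V)\le c_m\sum_{n=1}^\infty n^{2m-1}V_n^m
\end{equation}
holds for all such $V$ if and only if $m\ge2$. In that case $c_m$ is best possible.
\end{theorem}

\begin{proof}
Take $p=2$ and $q=2m/(m-1)$, so that $m=1+1/r$ as before. Then $c_m=K^{1/r}$ by \eqref{K}, and $m\ge2$ means $q\le2p$. Put $w_n=n^{r-q}$, so that $w_n^{-1/r}=n^{2m-1}$.

Let $m\ge2$ and $\mathcal N(V)\ge k\ge1$. By the min-max principle, the $k$-th smallest eigenvalue of the $N\times N$ section of the operator is negative for large $N$. Let $u(x)$ be the piecewise linear function interpolating a real eigenvector for this eigenvalue, with $u(0)=u(N+1)=0$. By the oscillation theorem for Jacobi matrices \cite[Chapter II]{GK}, the set where $u\ne0$ consists of exactly $k$ disjoint open intervals. Let $\Omega$ be one of them. We integrate by parts, use the eigenvalue equation and H\"older's inequality, and then apply Theorem \ref{thm4} with $L=1$, $\eta=0$ and $f=u'{\bf 1}_\Omega$. This gives
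\begin{align*}
\int_\Omega(u')^2\le\sum_{n\in\Omega}V_nu_n^2&\le\Big(\sum_{n\in\Omega}n^{2m-1}V_n^m\Big)^{1/m}\Big(\sum_{n\in\Omega}w_n|u_n|^q\Big)^{2/q}\\
&\le\Big(c_m\sum_{n\in\Omega}n^{2m-1}V_n^m\Big)^{1/m}\int_\Omega(u')^2 .
\end{align*}
So each of the $k$ intervals contributes at least $1$ to the right-hand side of \eqref{clr}, and \eqref{clr} follows.

Conversely, let $m>1$ and suppose that \eqref{clr} holds with a constant $c$ in place of $c_m$. For a finitely supported $u\ne0$ put $E=\sum_n|u_n-u_{n-1}|^2$ and $G=\sum_nw_n|u_n|^q$, and let $V_n=(1+\delta)(E/G)w_n|u_n|^{q-2}$ with $\delta>0$. The quadratic form of the operator is negative at $u$, and $V$ has finite support, so $\mathcal N(V)\ge1$. Hence $1\le c(1+\delta)^mE^mG^{1-m}$, and letting $\delta\to0^+$ we get $G\le c^rE^{1+r}$. The sequences $(u_n-u_{n-1})$ arising in this way are dense in $l^2$, so $c\ge C_{2,q}^{1/r}$. By Theorem \ref{thm1}, $C_{2,q}^{1/r}$ equals $c_m$ when $m\ge2$ and exceeds $c_m$ when $m<2$.
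\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} V. Bangert, Mather sets for twist maps and geodesics on tori, {\em Dynamics Reported} {\bf 1} (1988), 1--56.

\bibitem{B3} G. Bennett, Some elementary inequalities. III, {\em Quart. J. Math. Oxford Ser. (2)} {\bf 42} (1991), 149--174.

\bibitem{Be} G. Bennett, Sums of powers and the meaning of $l^p$, {\em Houston J. Math.} {\bf 32} (2006), 801--831.

\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, {\em Bol. Soc. Brasil. Mat.} {\bf 22} (1991), 1--37.

\bibitem{Bl} G. A. Bliss, An integral inequality, {\em J. London Math. Soc.} {\bf 5} (1930), 40--46.

\bibitem{BL} H. Brezis and E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, {\em Proc. Amer. Math. Soc.} {\bf 88} (1983), 486--490.

\bibitem{Car} J. M. Cartlidge, {\em Weighted mean matrices as operators on $l^p$}, Ph.D. thesis, Indiana University, 1978.

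\bibitem{GK} F. R. Gantmacher and M. G. Krein, {\em Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}, revised edition, AMS Chelsea, 2002.

\bibitem{G1} P. Gao, On $l^p$ norms of weighted mean matrices, arXiv:0707.1473.

\bibitem{G2} P. Gao, On weighted mean matrices whose $l^p$ norms are determined on decreasing sequences, arXiv:0810.0888.

\bibitem{GZ} P. Gao and H. Zhao, The $l^p$ norms of a class of weighted mean matrices, arXiv:1912.00708.

\bibitem{GMGT} V. Glaser, A. Martin, H. Grosse and W. Thirring, A family of optimal conditions for the absence of bound states in a potential, in {\em Studies in Mathematical Physics}, Princeton Univ. Press, 1976, 169--194.

\bibitem{HL1} G. H. Hardy and J. E. Littlewood, Elementary theorems concerning power series with positive coefficients and moment constants of positive functions, {\em J. Reine Angew. Math.} {\bf 157} (1927), 141--158.

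\bibitem{HL2} G. H. Hardy and J. E. Littlewood, Notes on the theory of series (XII): On certain inequalities connected with the calculus of variations, {\em J. London Math. Soc.} {\bf 5} (1930), 34--39.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, {\em Inequalities}, second edition, Cambridge Univ. Press, 1952.

\bibitem{KS} T. Kaluza and G. Szeg\"o, \"Uber Reihen mit lauter positiven Gliedern, {\em J. London Math. Soc.} {\bf 2} (1927), 266--272.

\bibitem{Ka} S. Kanjilal, Sharp constants and martingale proofs for two-weight Hardy inequalities with general measures, arXiv:2611.16007.

\bibitem{LM} Y. Li and Y.-H. Mao, The optimal constant in generalized Hardy's inequality, arXiv:1808.04609.

\bibitem{Li} Z.-W. Liao, Discrete Hardy-type inequalities, arXiv:1406.1984.

\end{thebibliography}

\end{document}
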